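# Quintessential α-attractor inflation: Convergent slow-roll descriptions of the attractor solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution space of quintessential α-attractor inflation is organized by the inflationary attractor solution and the quintessence attractor submanifold, which have been described by truncated expansions and numerics. We show that both are obtained exactly by summing a single slow-roll series. A regularized Borel sum gives the entire inflationary attractor solution. While $\lambda=-V_{,\varphi}/V$ is increasing, the ordinary Borel sum converges up to $\lambda=\sqrt6$, and this constant is optimal. We then extend the lowest order slow-roll Padé approximant to a sequence of explicit rational approximants with error $O(e^{-c\sqrt{k/\ln k}})$ at order $k$. For the steep exponential models with $\alpha\ge1/3$ they converge throughout inflation, including its end. With radiation and matter, the same series gives exact initial data for quintessence evolution.

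## 1 Introduction

The Universe appears to have undergone two periods of accelerated expansion, at vastly different energies. In quintessential inflation [1] one scalar field is responsible for both. The α-attractors provide a theoretical setting for this idea, since their field space geometry produces an inflationary plateau and a quintessential tail [2, 3]. These models continue to be developed and compared with observations [4, 5].

Alho and Uggla [6] formulated them as a regular dynamical system on a compact state space and described the solution space. Two invariant sets govern the viable solutions. The inflationary attractor solution is the center manifold (CM) orbit of a de Sitter fixed point $\mathrm{dS}^-$. The quintessence attractor submanifold is the unstable manifold of a radiation dominated line of fixed points $\mathrm{FL}_0^{\varphi_*}$. The analytic description of these sets in [6] is local. The slow-roll and CM expansions are matched to second order and converted to Padé approximants, and quintessence initial data are given to leading order.

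Whether such approximations can be made to converge is an older question. Liddle, Parsons and Barrow [7] systematized the slow-roll expansion and proposed rational approximants for reaching the end of inflation. High order approximants were tested numerically in [8]. Álvarez, Martínez Alonso, Medina and Vázquez [9] derived expansions to all orders and argued heuristically that they are Borel summable, and Padé summation has since been used on an empirical basis [10]. Accurate approximations of finite order for thawing quintessence are given in [11, 12].

There are also general summability theorems for nonlinear differential equations, notably those of Costin [13] and Nikolaev [14]. They apply sufficiently near a singular point, or for a sufficiently small expansion parameter. They do not decide what happens at the end of inflation, where the slow-roll parameters are of order one.

Here we prove convergence with no smallness assumption on the slow-roll parameters other than $\lambda^2/2<3$, which is optimal. The main step is to let the Hubble friction coefficient be complex and to find an invariant region for the resulting dynamical system.

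Section 2 introduces the models and states the results. Section 3 collects general tools. Section 4 treats the inflationary attractor solution, section 5 the rational approximants and the end of inflation, and section 6 quintessence. Section 7 contains a discussion, and Appendix A establishes the required analytic properties of the potentials.

## 2 Dynamical systems formulation

### 2.1 The models

We use reduced Planck units. For the canonical field $\varphi$, set

$$\bar\varphi=\tanh\frac{\beta\varphi}{2},\qquad \beta=\frac{2}{\sqrt{6\alpha}},\qquad \lambda=-\frac{V_{,\varphi}}{V}. \tag{1}$$

Throughout, $V>0$, and $\lambda(\bar\varphi)$ is analytic on $[-1,1)$, positive on $(-1,1)$, and has a simple zero at $\bar\varphi=-1$. This includes the four families in [6], where $\nu>0$:

$$\begin{aligned}\text{LC: }&V\propto1+\nu(1-\bar\varphi), &\qquad \text{LT: }&V\propto 1-\bar\varphi,\\ \text{EC: }&V\propto e^{-\nu\bar\varphi}, & \text{ET: }&V\propto e^{-\nu\bar\varphi}-e^{-\nu}.\end{aligned} \tag{2}$$

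The EC and ET models of interest have $\alpha\sim1$ and $\nu\sim100$.

We define the slow-roll time $n$ and two slow-roll parameters by

$$n=\int_0^\varphi\frac{d\tilde\varphi}{\lambda},\qquad \epsilon_V=\tfrac12\lambda^2,\qquad b=\lambda_{,\varphi}. \tag{3}$$

On the plateau $n\to-\infty$ and $\epsilon_V,b\to0$. Appendix A shows that there is an $n_*$ such that $\epsilon_V(n)$ and $b(n)$ are holomorphic for $\operatorname{Re}n<n_*$ and bounded in every smaller half-plane. For the models (2) we can, and do, take $n_*=0$. We write $d=n_*-n$.

### 2.2 Field equations and the slow-roll series

Consider a spatially flat FLRW spacetime with radiation and matter. A prime denotes the derivative with respect to the $e$-fold time $N$. Let $y=\varphi'$ and

$$\rho_{\rm f}=\rho_{\gamma,0}e^{-4N}+\rho_{{\rm m},0}e^{-3N},\qquad W=V+\rho_{\rm f},\qquad \mu=\frac{\lambda V}{W},\qquad \Xi=-\frac{\rho_{\rm f}'}{W}. \tag{4}$$

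In the variables of [6], $y=3uv$. The Einstein equations give $H^2=W/(3-\frac12y^2)$ and $H'/H=-\frac12y^2+\rho_{\rm f}'/(6H^2)$. The Klein–Gordon equation is then the case $D=3$ of

$$\varphi'=y,\qquad y'=\left(D-\tfrac12y^2\right)\left(\mu-y+\frac{\Xi y}{2D}\right). \tag{5}$$

The *slow-roll series* is the formal invariant graph

$$y=\sum_{k\ge0}y_k(\varphi,N)D^{-k}. \tag{6}$$

Its coefficients are determined uniquely by iterating

$$y=\mu+\frac1D\left[\frac{\Xi y}{2}-\frac{y^2}{2}\left(\mu-y+\frac{\Xi y}{2D}\right)-y_{,N}-yy_{,\varphi}\right]. \tag{7}$$

In particular $y_0=\mu$ and $y_1=-\mu(\mu_{,\varphi}+\frac12\Xi)$.

On the scalar field boundary $\rho_{\rm f}=0$, the orbits of (5) satisfy

$$yy_{,\varphi}=\left(D-\tfrac12y^2\right)(\lambda-y), \tag{8}$$

and

$$y_0=\lambda,\qquad y_1=-\lambda b,\qquad y_2=\lambda\left(2b^2-\epsilon_Vb+\lambda\lambda_{,\varphi\varphi}\right). \tag{9}$$

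With $D=3$, inserting (6) in $y^2/2$ gives the usual expansion [7] of the Hubble slow-roll parameter. The powers of $D^{-1}$ count the slow-roll order.

The CM orbit is the solution $y_{\rm CM}(\varphi)>0$ of (8), with $D=3$, that tends to zero as $\varphi\to-\infty$. The quintessence attractor orbits are the solutions with $\rho_{\gamma,0}>0$ for which $\varphi\to\varphi_*$ and $Hy\to0$ as $N\to-\infty$.

### 2.3 Main results

The Borel transform of (6) at a given point $(\varphi,N)$ is

$$B(t)=\sum_{k\ge0}y_{k+1}\frac{t^k}{k!}. \tag{10}$$

In each statement below, it is part of the claim that (10) converges for small $t$ and continues analytically along $t\ge0$. We write

$$\mathcal S[B]=\lim_{\delta\to0^+}\int_0^\infty e^{-3t}\,t^{-\delta t}B(t)\,dt. \tag{11}$$

**Theorem 1.** *Let $\rho_{\rm f}=0$.*

*(i) For every $\varphi\in\mathbb R$, $y_{\rm CM}=\lambda+\mathcal S[B]$.*

*(ii) If $\lambda$ is non-decreasing on $(-\infty,\varphi_0]$ and $\lambda(\varphi_0)<\sqrt6$, then*

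$$y_{\rm CM}=\lambda+\int_0^\infty e^{-3t}B(t)\,dt, \tag{12}$$

*where the integral converges absolutely, uniformly on compact subsets of $(-\infty,\varphi_0]$.*

*(iii) Statement (ii) is false, already within the EC family, if $\sqrt6$ is replaced by any larger number.*

To use only finitely many terms, let $S_j=\sum_{i=0}^j3^{-i}y_i$ be the slow-roll approximation of order $j$. For $\omega>0$ and $k\ge1$, define positive numbers $c_{kj}$ by

$$Q_k(D)=\sum_{j=0}^k\binom kj\frac{(D/\omega+\ln k)^j}{j!}=\sum_{j=0}^kc_{kj}D^j, \tag{13}$$

and form the weighted mean

$$R_k=\frac1{Q_k(3)}\sum_{j=0}^k3^jc_{kj}S_j. \tag{14}$$

For $\omega=\lambda_{,\varphi}$ this is a rational function of $\lambda$ and its first $k$ derivatives. The first member is then $R_1=\lambda/(1+\frac13\lambda_{,\varphi})$, the slow-roll Padé approximant of [6].

**Theorem 2.** *Under the assumptions of Theorem 1(ii), suppose that $2\omega d>1$ at $\varphi_0$. Then, at $\varphi_0$,*

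$$\limsup_{k\to\infty}\sqrt{\frac{\ln k}{k}}\,\ln|y_{\rm CM}-R_k|\le-\frac{3-\epsilon_V}{\omega}<0. \tag{15}$$

*For the EC and ET models with $\alpha\ge1/3$ and $\nu\ge9\sqrt\alpha$, all these assumptions hold with $\omega=\lambda_{,\varphi}$ at every point of the CM orbit up to and including the end of inflation.*

For quintessence, fix a point $(\varphi_0,N_0)$ and a value $\varphi_1<\varphi_0$. With maxima taken over $[\varphi_1,\varphi_0]$, put

$$V_1=\max|V_{,\varphi}|,\qquad V_2=\max(0,\max V_{,\varphi\varphi}),\qquad I(N)=\int_{-\infty}^{N}\frac{d\tilde N}{V(\varphi_0)+\rho_{\rm f}}. \tag{16}$$

**Theorem 3.** *Let $\rho_{\gamma,0}>0$, $\rho_{{\rm m},0}\ge0$, and*

$$V_1I(N_0)<\varphi_0-\varphi_1,\qquad V_2I(N_0)<1. \tag{17}$$

*Then exactly one quintessence attractor orbit with $\varphi_*\ge\varphi_1$ has $\varphi(N_0)=\varphi_0$. It satisfies $\varphi'(N_0)=\mu+\mathcal S[B]$, with $\mu$ and $B$ evaluated at $(\varphi_0,N_0)$.*

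## 3 General features of Borel transforms

We use two classical tools. The first is a convolution algebra of the kind employed in [13].

Let $U\subset\mathbb C$ be open, convex and mapped into itself by negative real translations. Fix a real $z_0\in U$ and set

$$\mathcal D=\{(z,t):\ z,\ z-t,\ z_0-t\in U\}.$$

This set is convex. If it contains $(z,t)$, it also contains $(z_0,t)$, and $(z,s)$ and $(z-t+s,s)$ for all $s$ on the segment $[0,t]$.

For $\kappa>0$, let $\mathcal A$ consist of the pairs $f=(f_0,\hat f)$, holomorphic on $U$ and $\mathcal D$ respectively, for which

$$\|f\|=\sup|f_0|+\frac{4\pi}{\kappa}\sup\,(1+\kappa^2|t|^2)e^{-\kappa|t|}|\hat f|<\infty. \tag{18}$$

The product is $fg=(f_0g_0,\ f_0\hat g+g_0\hat f+\hat f*\hat g)$, with convolution in $t$ along $[0,t]$. Splitting the interval at its midpoint gives

$$\int_0^x\frac{ds}{(1+s^2)(1+(x-s)^2)}\le\frac{4\pi}{1+x^2}.$$

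Hence $\|fg\|\le\|f\|\|g\|$, and $\mathcal A$ is a Banach algebra.

Each $f\in\mathcal A$ has a *formal series* and, for $\operatorname{Re}D\ge\kappa$, a *Laplace sum*:

$$f_0+\sum_{k\ge0}\partial_t^k\hat f(z,0)D^{-k-1},\qquad f_0+\int_0^\infty e^{-Dt}\hat f(z,t)\,dt.$$

Both assignments respect products and norm convergent power series. If $f_0=0$, the Laplace sum is $O(1/D)$ as $D\to+\infty$, uniformly in $z$.

The element $(0,1)$ represents $D^{-1}$. We also define

$$\mathcal Gf=\left(0,\ f_0(z-t)+\int_0^t\hat f(z-t+s,s)\,ds\right). \tag{19}$$

If $g=\mathcal Gf$, then $(\partial_z+\partial_t)\hat g=\hat f$ and $\hat g(z,0)=f_0$. Thus $g_{,z}+Dg=f$, both for the formal series and for the Laplace sums. The convolution inequality and $1+x^2\le e^x$, $x\ge0$, show that $D^{-1}$ and $\mathcal G$ have norms at most $4\pi/\kappa$.

The second tool is the Laplace integral version of Lindelöf's summation method, cf. [15].

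**Lemma 1.** *Let $B$ be continuous and $O(e^{\kappa t})$ on $t\ge0$. If its Laplace transform $Y(D)$ continues holomorphically to a neighborhood of $[3,\infty)$, then $Y(3)=\mathcal S[B]$.*

*Proof.* The function $K_\delta(w)=\int_0^\infty e^{wt}t^{-\delta t}dt$ is entire. If $|\arg w|\ge\eta>0$, we can rotate the path to a ray with $|\arg t|\le(\pi-\eta)/2$ on which $\operatorname{Re}(wt)\le-|wt|\sin(\eta/2)$. On these rays $t^{-\delta t}$ is bounded uniformly for $0<\delta\le1$. Hence $|K_\delta(w)|\le C/|w|$, and $K_\delta(w)\to-1/w$ as $\delta\to0$.

For $D_1>\max(\kappa,3)$, Parseval's formula gives

$$\int_0^\infty e^{-3t}t^{-\delta t}B\,dt=\frac1{2\pi i}\int_{\operatorname{Re}D=D_1}Y(D)K_\delta(D-3)\,dD.$$

Pull a short piece of the line to the left so that it passes around $[3,D_1]$. The new contour lies in a region $|\arg(D-3)|\ge\eta$, and $Y$ is square integrable on it. By dominated convergence the limit is $(2\pi i)^{-1}\int Y\,dD/(3-D)$. Moving the contour back picks up $Y(3)$. The remaining line integral tends to zero as $D_1\to\infty$, by the Cauchy–Schwarz inequality. ∎

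## 4 The scalar field boundary and inflation

### 4.1 The center manifold orbit and its Borel transform

Equation (8) implies

$$\partial_\varphi\ln(2D-y^2)=y-\lambda. \tag{20}$$

In terms of $r=\lambda/y$ it becomes the polynomial equation

$$r_{,n}=-(r-1)(Dr^2-\epsilon_V)+br. \tag{21}$$

For $\operatorname{Re}D>0$, the solutions $r=1+h$ that are bounded toward the past are the bounded solutions of

$$h(n)=\int_0^\infty e^{-Dt}\left[b+(\epsilon_V+b)h-D(2h^2+h^3)\right](n-t)\,dt. \tag{22}$$

Fix $\delta>0$ and let $\operatorname{Re}D\ge\delta\max(1,|D|)$. Since $\epsilon_V,b\to0$, the right hand side is a contraction on a small ball in the supremum norm over a sufficiently early half-line. The ball and the half-line depend only on $\delta$. The fixed point obeys $|h(n)|\le C\sup_{\tilde n\le n}|b|$.

There is therefore a unique solution $r(n;D)$ with $r\to1$ toward the past. The set of $(n,D)$ for which it exists up to time $n$ is open. On this set $r$ is continuous, and holomorphic in $D$. We set $y(\varphi;D)=\lambda/r$.

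For real $D>0$ the solution exists for all $\varphi$ and has $0<y<\sqrt{2D}$. This is because $y=\sqrt{2D}$ solves (8), while $y$ increases whenever $0<y<\min(\lambda,\sqrt{2D})$.

No other positive solution tends to zero toward the past. Indeed, for two solutions $0<y<\tilde y<\sqrt{2D}$, equation (20) shows that $\ln[(2D-y^2)/(2D-\tilde y^2)]$ is positive and decreasing, so its past limit is not zero. Consequently $y(\varphi;3)=y_{\rm CM}$.

Now fix $\varphi_0$ and put $z_0=n_0=n(\varphi_0)$. Let $U$ be a sector $|\arg(n_1-n)|<2\eta$, with $n_1$ slightly larger than $n_0$. For small $\eta$, the functions $\epsilon_V$, $b$ and $b_{,n}$ are bounded and holomorphic on $U$. This follows from Appendix A for $\operatorname{Re}n\le n_*-1$, and from real analyticity on the remaining thin triangle. If $d(\varphi_0)>0$, we may also take $U=\{\operatorname{Re}n<n_0+d_1\}$ with $0<d_1<d(\varphi_0)$.

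Substituting $r=1+h$ and $h=(b+g)/D$ in (21) leads to

$$g=\mathcal G\left[-b_{,n}+(\epsilon_V+b)(b+g)-2(b+g)^2-D^{-1}(b+g)^3\right]. \tag{23}$$

For large $\kappa$ this is a contraction on the unit ball of $\mathcal A$, and $\|h\|<1/2$. Hence $f=(1+h)^{-1}\in\mathcal A$.

Multiplied by $\lambda$, the formal series of $f$ solves (8) and so equals (6). Thus $B=\lambda\hat f$, and

$$|B(t)|\le Ce^{\kappa|t|}\qquad\text{for }\varphi\le\varphi_0,\quad|\arg t|\le2\eta. \tag{24}$$

With the second choice of $U$, $B$ is holomorphic and obeys such a bound for all $\operatorname{Re}t>-d_1$.

The Laplace sum of $h$ solves (22) and is uniformly $O(1/D)$. For large real $D$ it is therefore the fixed point found above. It follows that the Laplace transform of $B$ is

$$Y(D)=y(\varphi;D)-\lambda.$$

The right hand side is analytic at every $D>0$, so Lemma 1 proves Theorem 1(i).

### 4.2 An invariant region in the complex state space

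The constant $\kappa$ in (24) may be much larger than 3. The true growth of $B$ is determined by the singularities of $Y$, and the next result excludes them from a half-plane.

**Lemma 2.** *Suppose that $b\ge0$ for $n\le n_0$ and that $\operatorname{Re}D>\epsilon_V(n_0)$. Then $r(n;D)$ exists and is non-zero for all $n\le n_0$.*

*Proof.* Real $D$ has been treated. By complex conjugation we may assume that $D=\sigma(1+im)$ with $m>0$. Since $b\ge0$, we have $\sigma>\epsilon_V$ for all $n\le n_0$. Put

$$c=\sqrt{1+im}=|c|e^{i\theta_c},\qquad 0<\theta_c<\pi/4,\qquad Z=cr.$$

Then $Z\to c$ toward the past, and

$$Z_{,n}=-(Z-c)(\sigma Z^2-\epsilon_V)+bZ. \tag{25}$$

In the borderline case $\epsilon_V=\sigma$, $b=0$, the point $c$ is a center of (25). We use its first integral,

$$L=\ln|Z-c|+\tfrac12\operatorname{Re}\left[(c-1)\ln(Z+1)-(c+1)\ln(Z-1)\right], \tag{26}$$

on the first quadrant, with principal logarithms and boundary values taken from inside. It satisfies

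$$dL=\operatorname{Re}(\psi\,dZ),\qquad \psi=\frac{im}{(Z-c)(Z^2-1)}.$$

Moreover $L(c)=-\infty$, $L(1)=+\infty$, $L(\infty)=0$, and $L(0)=\ln|c|+\frac\pi2\operatorname{Im}c>0$. Along (25),

$$L_{,n}=-m(\sigma-\epsilon_V)\frac{\operatorname{Im}Z^2}{|Z^2-1|^2}+bM,\qquad M=\operatorname{Re}(Z\psi). \tag{27}$$

The first term is negative in the open quadrant. Let $\mathcal R$ be the part of the quadrant where $L<0$. The solution lies in $\mathcal R$ at early times.

*The solution cannot cross the boundary of $\mathcal R$.* On a ray $Z=se^{i\theta}$ we have $M=sL_{,s}$. This has the sign of

$$P(s)=\operatorname{Im}\left[e^{-i\theta}(Z-c)(Z^2-1)\right]=s^3\sin2\theta-|c|s^2\sin(\theta_c+\theta)+|c|\sin(\theta_c-\theta). \tag{28}$$

For $\theta=0$, $P$ has the sign of $1-s^2$, and for $\theta=\pi/2$ it is negative. Together with the values of $L$ at $0$ and $\infty$, this gives $L>0$ on both axes. The closure of $\mathcal R$ in $\mathbb C$ therefore lies in the open quadrant.

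For $0<\theta<\pi/2$, $P$ first decreases and then increases to $+\infty$. It takes negative values, since $L(0)>L(\infty)$. Hence $P<0$ on one interval $(s_1,s_2)$, with $s_1\ge0$, and $P>0$ on $(0,s_1)$ and $(s_2,\infty)$. On the ray through $c$ this is immediate from (28), with $s_1=0$ and $s_2=|c|$.

It follows that $L>0$ for $s\le s_1$ and $L<0$ for $s\ge s_2$. Every zero of $L$ thus has $M<0$. By (27), $L_{,n}<0$ on the boundary of $\mathcal R$. The solution remains in $\mathcal R$, and is non-zero, for as long as it exists.

*The solution cannot reach infinity.* Expanding $\psi$ for large $s$ gives, uniformly in $\theta$,

$$L=-\frac{m\sin2\theta}{2s^2}+O(s^{-3}),\qquad M+2L=\frac{m|c|\sin(3\theta-\theta_c)}{3s^3}+O(s^{-4}).$$

The factor $\sin(3\theta-\theta_c)$ is negative near $\theta=0$ and near $\theta=\pi/2$. For such angles and large $s$, both $M+2L$ and $L$ are negative in $\mathcal R$. For the remaining angles, $L$ is negative of order $s^{-2}$ and dominates $M+2L$. Thus $M+3L<0$ in $\mathcal R$ for all large $s$.

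By (27), $L\exp(3\int b\,dn)$ is then negative and non-increasing while $|Z|$ is large. Blow-up at a finite time would require $|Z|\to\infty$ and hence $L\to0$, which is impossible. ∎

### 4.3 Borel summation

Assume that $b\ge0$ for $\varphi\le\varphi_0$, and fix any $\sigma>\epsilon_V(\varphi_0)$. By Lemma 2, $Y$ is holomorphic for $\operatorname{Re}D>\epsilon_V(\varphi_0)$.

By (24) we may also rotate the Laplace integral through any angle $|\theta|\le2\eta$. This continues $Y$ to the half-planes $\operatorname{Re}(De^{i\theta})>\kappa$, where

$$|Y|\le \frac{C}{\operatorname{Re}(De^{i\theta})-\kappa}.$$

Choose $T$ with $T\sin2\eta>\kappa+1$. Let $\Gamma$ consist of the segment from $\sigma-iT$ to $\sigma+iT$ and the two rays that leave $\sigma\pm iT$ in the directions $\pm(\pi/2+\eta)$. On $\Gamma$ and to its right, $Y$ is holomorphic and tends to zero at infinity. Laplace inversion therefore gives

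$$B(t)=\frac1{2\pi i}\int_\Gamma e^{Dt}Y(D)\,dD,$$

first for $t>0$ and then, by continuation, for $|\arg t|<\eta$. Estimating the integral for $|t|\ge1$ and $|\arg t|\le\eta/2$ yields

$$|B(t)|\le Ce^{\sigma\operatorname{Re}t+T|\operatorname{Im}t|}. \tag{29}$$

The constants are uniform for $\varphi$ in compact subsets of $(-\infty,\varphi_0]$, since $Y$ is jointly continuous on the segment.

If $\lambda(\varphi_0)<\sqrt6$, we can take $\sigma<3$. The Laplace integral then converges for $\operatorname{Re}D>\sigma$ and equals $Y$ there. Setting $D=3$ proves Theorem 1(ii).

When $0<d_1<d(\varphi_0)$, the bound (29) extends to the whole half-plane $\operatorname{Re}t>-d_1$ after increasing $C$ and $T$. Indeed, the points not yet covered obey $|t|\le1+C|\operatorname{Im}t|$, and there the half-plane version of (24) suffices.

### 4.4 Optimality of the bound $\lambda<\sqrt6$

Fix $\lambda_0>\sqrt6$. Consider the EC models with $\nu=2\lambda_0\sqrt{6\alpha}$, for which $\lambda=2\lambda_0(1-\bar\varphi^2)$. Let $\varphi_0$ correspond to $\bar\varphi=-1/\sqrt2$, so that $\lambda$ increases to $\lambda(\varphi_0)=\lambda_0$. Suppose that the conclusion of Theorem 1(ii) holds for every $\alpha$.

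Then $\tilde y=\lambda+\int_0^\infty e^{-Dt}B\,dt$ is continuous for $\varphi\le\varphi_0$ and $\operatorname{Re}D>3$, and holomorphic in $D$. It equals $y(\varphi;D)$ for real $D>3$. By the identity theorem, the integrated form of (20) holds in the entire half-plane:

$$2D-\tilde y(\varphi_0)^2=\left(2D-\tilde y(\varphi_1)^2\right)\exp\int_{\varphi_1}^{\varphi_0}(\tilde y-\lambda)\,d\varphi.$$

By section 4.3, $\tilde y(\varphi_1)=\lambda/r\to0$ as $\varphi_1\to-\infty$ for each such $D$. The right hand side is therefore non-zero. Thus the holomorphic functions $f_\alpha(D)=\tilde y(\varphi_0;D)/\sqrt{2D}$ omit the values $\pm1$. By Montel's theorem they form a normal family.

For real $3<D<\lambda_0^2/2$, choose a fixed $\bar\varphi_1<-1/\sqrt2$ at which $\lambda>\sqrt{2D}$. Since $\varphi_0-\varphi_1\propto\sqrt\alpha$,

$$0<1-f_\alpha^2\le\exp\int_{\varphi_1}^{\varphi_0}\left(\sqrt{2D}-\lambda\right)d\varphi\to0\qquad(\alpha\to\infty).$$

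As $f_\alpha>0$ for real $D$, normality gives $f_\alpha\to1$ in the entire half-plane.

On the other hand, $y\le\lambda$ for real $D$, because $y-\lambda$ tends to zero toward the past and decreases wherever it is positive. Hence $f_\alpha\le\lambda_0/\sqrt{2D}<1$ for $D>\lambda_0^2/2$. This contradiction proves Theorem 1(iii).

## 5 Rational approximants and the end of inflation

### 5.1 Convergence

The $R_k$ are Padé-type approximants in the sense of [16], that is, rational approximants with a prescribed denominator. Here $Q_k$ is a Laguerre polynomial, as for the Padé approximants of Euler's series. The order dependent shift $\ln k$ is in the spirit of [17].

Choose $\epsilon_V<\sigma<3$ and $1/(2\omega)<d_1<d$. By (29) and Cauchy's estimates, each derivative of $B$ is $O(e^{\sigma t})$ on $t\ge0$. Integrating (12) by parts gives $y_{\rm CM}-S_j=3^{-j}\int_0^\infty e^{-3t}B^{(j)}dt$. Hence

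$$y_{\rm CM}-R_k=\frac1{Q_k(3)}\int_0^\infty e^{-3t}\,Q_k(\partial_t)B\,dt. \tag{30}$$

Put $\ell=\ln k$ and $\varrho=\sqrt{k/\ell}$, and note that $\ell=o(\varrho)$. Cauchy's formula gives

$$Q_k(\partial_t)B(t)=\frac1{2\pi i}\oint\left(1+\frac1\xi\right)^ke^{\ell\xi}B\!\left(t+\frac\xi\omega\right)\frac{d\xi}{\xi}. \tag{31}$$

We integrate over the boundary of $\{|\xi|\le\varrho,\ \operatorname{Re}\xi\ge-\frac12\}$. The half-plane version of (29) applies on this contour, and $\oint|d\xi/\xi|=O(\ell)$.

On the vertical part, $|1+1/\xi|=1$ and $|e^{\ell\xi}|\le1$. The factor multiplying $d\xi/\xi$ is therefore at most $Ce^{\sigma t+T\varrho/\omega}$.

On the arc $\xi=\varrho e^{i\theta}$,

$$\left|1+\frac1\xi\right|^k\le\exp\left(\frac{k\cos\theta}{\varrho}+\frac{k}{2\varrho^2}\right)=\sqrt k\,e^{\ell\varrho\cos\theta}.$$

There the same factor is at most

$$C\sqrt k\,e^{\sigma t}\exp\left(\varrho\left[\left(2\ell+\frac\sigma\omega\right)\cos\theta+\frac T\omega|\sin\theta|\right]\right).$$

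The square bracket is at most $[(2\ell+\sigma/\omega)^2+T^2/\omega^2]^{1/2}=2\ell+\sigma/\omega+o(1)$. This is where the growing shift removes the unknown constant $T$. The integral in (30) is thus bounded by

$$\exp\left(\varrho\left[2\ell+\sigma/\omega+o(1)\right]\right).$$

For the denominator, put $X=\ell+3/\omega$ and keep only the term $j=\lfloor\sqrt{kX}\rfloor$ in the first sum in (13). Using $\binom kj\ge(k-j)^j/j!$ and $j!\le e\sqrt j\,(j/e)^j$, we obtain

$$Q_k(3)\ge\frac{e^{2j-2}}{j}\left(1-\frac jk\right)^j=e^{2\sqrt{kX}-O(\ell)}=\exp\left(\varrho\left[2\ell+3/\omega+o(1)\right]\right).$$

Dividing the two bounds and letting $\sigma$ decrease to $\epsilon_V$ proves (15).

### 5.2 The end of inflation

For the EC and ET models, set $\vartheta=0$ and $\vartheta=1$ respectively, and let $s=\nu(1-\bar\varphi)$. Then

$$\lambda=\frac{\beta\nu}{2}\,\frac{1-\bar\varphi^2}{1-\vartheta e^{-s}},\qquad \frac{b}{\beta\lambda}=-\bar\varphi+\vartheta\,\frac{1+\bar\varphi}{2}\,\frac{s}{e^s-1}.$$

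For $\bar\varphi<0$ and $\alpha\ge1/3$ it follows that

$$0<\beta|\bar\varphi|\lambda\le b\le\beta\lambda\le\sqrt2\,\lambda. \tag{32}$$

Inflation ends when $y=y_{\rm CM}$ first reaches $\sqrt2$. Let $\Theta=y+\frac12y^2-\lambda$. By (8) and (32), for $\varphi<0$,

$$\Theta_{,\varphi}\ge y\left[\tfrac12(1+y)\left(3-\tfrac12y^2\right)-\sqrt2\left(1+\tfrac12y\right)\right]-\left[\frac{(1+y)(3-\frac12y^2)}{y}-\sqrt2\right]\Theta.$$

The first bracket is concave for $y\ge0$, positive at $y=0$ and zero at $y=\sqrt2$. It is thus non-negative during inflation, while the second bracket is positive. Hence $\Theta$ increases wherever it is negative. Since $\Theta\to0$ toward the past, $\Theta\ge0$, and so

$$\lambda\le y+\tfrac12y^2\le1+\sqrt2<\sqrt6.$$

When $\nu\ge9\sqrt\alpha$ we have $\lambda(0)\ge9/\sqrt6>1+\sqrt2$. Inflation therefore ends at a negative value of $\varphi$, within the range of Theorem 1(ii).

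It remains to check that $2bd>1$. The bound $\lambda<\sqrt6$ gives $1-\bar\varphi^2<6\sqrt\alpha/\nu\le2/3$. From (3) and (32),

$$d\ge\frac{2(1-e^{-\nu})}{\beta^2\nu}\left(\frac{|\bar\varphi|}{1-\bar\varphi^2}+\operatorname{artanh}|\bar\varphi|\right),\qquad b\ge\tfrac12\beta^2\nu|\bar\varphi|(1-\bar\varphi^2).$$

Since $\operatorname{artanh}|\bar\varphi|\ge|\bar\varphi|$ and $\nu>5$,

$$bd\ge(1-e^{-\nu})\left[1-(1-\bar\varphi^2)^2\right]>\tfrac59(1-e^{-5})>\tfrac12.$$

This completes the proof of Theorem 2.

### 5.3 Connection with the center manifold expansion

Put $x=1+\bar\varphi$. Since $\partial_\varphi=\frac12\beta x(2-x)\partial_x$, induction in (7) gives $y_j=O(x^{j+1})$. With $D=3$, the series (6) can therefore be rearranged into a formal power series in $x$ that solves (8). By uniqueness this is the CM expansion, so $y_{\rm CM}-S_j=O(x^{j+2})$.

For $\omega=\lambda_{,\varphi}$, the weight of $S_j$ in (14) is $O(x^{k-j})$. Hence $y_{\rm CM}-R_k=O(x^{k+2})$. The second order agreement found in [6] thus persists to all orders for the convergent approximants.

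## 6 Quintessence evolution

We prove Theorem 3 by following the quintessence attractor orbit for all $D>0$ and identifying it with a Laplace sum for large $D$.

### 6.1 The unstable manifold

Let $F=-V_{,\varphi}>0$. For $y^2<2D$, the system (5) is equivalent to

$$\varphi'=\frac\chi E,\qquad \chi'=-D\chi+\frac{DF}{E},\qquad E=\sqrt{W+\frac{\chi^2}{2D}}. \tag{33}$$

For $D=3$ one has $E=\sqrt3H$. The solutions with $(\varphi,\chi)\to(\varphi_*,0)$ toward the past satisfy

$$\varphi=\varphi_*+\int_{-\infty}^N\frac\chi E\,d\tilde N,\qquad \chi=D\int_{-\infty}^Ne^{-D(N-\tilde N)}\frac FE\,d\tilde N.$$

Since $1/E=O(e^{2N})$, this is a contraction at early times, also for complex $(\varphi_*,D)$ near given real values with $D>0$. There is thus a unique solution, analytic in $(\varphi_*,D)$. For real parameters it has $\chi>0$. It exists for all $N$, because $(E^2)'=\rho_{\rm f}'-\chi^2<0$ and $y^2<2D$.

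Put $E_0=\sqrt{V(\varphi_0)+\rho_{\rm f}}$, which decreases with $N$. Take $\varphi_*\ge\varphi_1$. As long as $\varphi\le\varphi_0$, we have

$$E\ge E_0,\qquad \chi\le V_1/E_0,\qquad \varphi'\le V_1/E_0^2.$$

By (17), $\varphi(N_0)<\varphi_0$ when $\varphi_*=\varphi_1$, whereas $\varphi(N_0)>\varphi_0$ when $\varphi_*\ge\varphi_0$. The equation $\varphi(N_0)=\varphi_0$ therefore has a root $\varphi_*\in(\varphi_1,\varphi_0)$.

We claim that $J=\partial\varphi/\partial\varphi_*$ is positive up to $N_0$ at every such root. Toward the past, $J\to1$ and $p=-J^{-1}\partial\chi/\partial\varphi_*\to0$. While $J>0$, linearizing (33) gives

$$\frac{J'}J=\frac{\chi F}{2E^3}-\frac{Wp}{E^3},\qquad p'=-\left(D+\frac{\chi F}{E^3}\right)p+\frac{DV_{,\varphi\varphi}}E-\frac{DF^2}{2E^3}+\frac{Wp^2}{E^3}.$$

Where $p\ge0$, it follows that $p'\le-Dp+(DV_2+p^2)/E_0$. The function

$$\bar p=\frac{V_2}{E_0(1-V_2I)}$$

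is finite up to $N_0$ by (17). It obeys the reverse inequality, because $\bar p'\ge\bar p^2/E_0$ and $\bar p\ge V_2/E_0$. Wherever $p>\bar p$, we thus have

$$(p-\bar p)'\le\left(-D+\frac{p+\bar p}{E_0}\right)(p-\bar p).$$

A positive difference would remain positive toward the past and eventually grow, contradicting its zero limit. Hence $p\le\bar p$ and $J'/J\ge-\bar p/E_0$, so $J$ cannot vanish.

Since every root has $J(N_0)>0$, the root is unique. By the implicit function theorem, the root and the corresponding value $y(N_0;D)$ are analytic at every $D>0$.

### 6.2 Summation of the slow-roll series

Let $\varphi_{\rm sr}$ solve $\varphi_{\rm sr}'=\mu(\varphi_{\rm sr},N)$ with $\varphi_{\rm sr}(N_0)=\varphi_0$. On $[\varphi_1,\varphi_0]$ we have $0<\mu\le V_1/E_0^2$. By (17), the past limit of $\varphi_{\rm sr}$ lies in $(\varphi_1,\varphi_0)$.

The functions $e^{-4N}\mu$ and $\Xi$ are analytic in $(\varphi,e^N)$, including at $e^N=0$. Hence $\varphi_{\rm sr}$ is analytic in $e^N$ on $[0,e^{N_0}]$. We apply section 3 with $z_0=N_0$ and

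$$U=\{\operatorname{Re}N<N_0+\eta,\ |\operatorname{Im}N|<\eta\},$$

where $\eta$ is small.

Substituting $\varphi=\varphi_{\rm sr}+\xi$ and $y=\mu(\varphi,N)+e^{4N}g$ in (5) gives

$$g'+Dg=\Psi(N,\xi,g,D^{-1}),\qquad \xi'=\mu_{,\varphi}(\varphi_{\rm sr},N)\,\xi+e^{4N}\left[\Phi(N,\xi)+g\right].$$

Here $\Psi$ is a polynomial in $g$ and $D^{-1}$, and $\Phi=O(\xi^2)$. The function $\Phi$ and the coefficients of $\Psi$ are bounded and holomorphic for $N\in U$ and small $|\xi|$. This uses that $y$ and all derivatives of $\mu$ contain a factor $e^{4N}$.

Let the operator

$$\mathcal Vf(N)=\int_{N_0}^Ne^{4\tilde N}\exp\left(\int_{\tilde N}^N\mu_{,\varphi}(\varphi_{\rm sr}(s),s)\,ds\right)f(\tilde N)\,d\tilde N$$

act on both components of $f\in\mathcal A$, at fixed $t$. It is well defined because $\mathcal D$ is convex and contains $(N_0,t)$. The factor $e^{4\tilde N}$ makes it bounded, independently of $\kappa$. The map

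$$(\xi,g)\mapsto\big(\mathcal V[\Phi+\mathcal G\Psi],\ \mathcal G\Psi\big)$$

is therefore a contraction on a ball in $\mathcal A^2$, if we first take the ball small and then $\kappa$ large. Iterating from zero shows that the fixed point is real for real arguments and has $\xi_0=g_0=0$.

Its formal series give a formal solution of (5) with $\varphi(N_0)=\varphi_0$. Such a solution is unique order by order, and one is obtained by formally integrating $\varphi'=\sum y_kD^{-k}$. Evaluating at $N_0$ gives $B(t)=e^{4N_0}\hat g(N_0,t)$. In particular, $B$ is analytic and $O(e^{\kappa t})$ along $t\ge0$.

For large real $D$, the Laplace sums give a solution of (5) with $y=O(e^{4N})$, $\varphi(N_0)=\varphi_0$ and $\varphi=\varphi_{\rm sr}+O(1/D)$. It has $\chi\to0$ and $\varphi_*\in(\varphi_1,\varphi_0)$, so it is the solution of section 6.1. The Laplace transform of $B$ is therefore $y(N_0;D)-\mu$. Lemma 1 completes the proof of Theorem 3.

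### 6.3 Initial data

Since $I\to0$ toward the past, (17) holds on an initial part of every quintessence attractor orbit. Theorem 3 thus supplies exact initial data for all of them.

To leading order in $e^N$, (7) gives $y_k=(-2)^k\mu$. These terms have the Borel transform $-2\mu e^{-2t}$ and sum to $y=\frac35\mu$. This is the approximate initial condition $u\approx\frac35\lambda_*v$ of [6].

The theorem can also be applied at the present time. With $V_0=V(\varphi_0)$,

$$I(N_0)\le\frac1{3V_0}\ln\left(1+\frac{V_0}{\rho_{\rm f}(N_0)}\right),$$

which is less than $0.38/V_0$ when $V_0/\rho_{\rm f}(N_0)\le0.68/0.32$. Suppose in addition that $\lambda\le0.9$ and $V_{,\varphi\varphi}/V\le1.5$ on $[\varphi_0-0.6,\varphi_0]$. Then $V\le e^{0.54}V_0$ on that interval, so $V_1I<0.59$ and $V_2I<0.98$, and (17) holds. For the EC models with $\alpha=7/3$ and $\nu\le128$, these bounds on the potential hold for all $\varphi_0\ge10$.

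## 7 Discussion

In [6] the two attractors play analogous roles in the solution space. We have shown that they are sums of the same series, whose coefficients require only differentiation. For inflation this replaces a local, second order description by an exact formula for the entire orbit and by rational approximants that converge through the end of inflation. Convergent approximants for the deceleration parameter and the expansion rate follow from $q=-1+y^2/2$ and $3H^2=V/(1-y^2/6)$.

The proofs of Theorem 1(i), (ii) and of (15) use the form of the potential only through three properties: $\lambda$ is positive and analytic, $\epsilon_V$ and $b$ vanish toward the past, and both extend to a half-plane in $n$. They therefore also apply on the inflationary side of the minimum for the E- and T-models, by Appendix A. The same holds for monomial potentials, where $\epsilon_V$ and $b$ are proportional to $1/n$ if $n$ is measured from the minimum.

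Several questions remain open. The estimate (15) is asymptotic and has no explicit prefactor. We have not proved that the ordinary higher order Padé approximants converge. For quintessence, (17) is only a sufficient condition, and we have not determined when the regulator in (11) can be removed. That would require an analogue of Lemma 2 with radiation and matter.

## Appendix A: The potentials in complex slow-roll time

Let $\zeta=e^{-\beta\varphi}$, so that $\bar\varphi=(1-\zeta)/(1+\zeta)$. Then $d\zeta/dn=-G$, where $G=\beta\zeta\lambda$. Since $\lambda$ has a simple zero at $\bar\varphi=-1$, there is a $\zeta_0>0$ such that $G$ is holomorphic for $|\zeta|>\zeta_0$, including infinity, and $1/G$ is bounded there.

The Laurent coefficients of $1/G$ are real, so $\operatorname{Re}n(\zeta)$ is single valued in this region. Its gradient is bounded, so it extends continuously to the circle $|\zeta|=\zeta_0$. Let $n_*$ be its minimum on the circle. Then

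$$n_*-\operatorname{Re}n(\zeta)\le C(|\zeta|-\zeta_0).$$

Continue the real solution $\zeta(n)$ along any path in $\operatorname{Re}n<n_*$. The inequality keeps it away from the circle. Away from the circle $G$ is bounded, which also excludes blow-up. By the monodromy theorem, $\zeta(n)$ is holomorphic in the half-plane. The functions $\epsilon_V$ and $b$ are bounded and holomorphic for $|\zeta|\ge\zeta_0+\delta$, for each $\delta>0$. This proves the property stated in section 2.1.

For the models (2) we can take $\zeta_0=1$. On $\zeta=e^{i\theta}$ we have $\partial_\theta\operatorname{Re}n=\operatorname{Im}(\zeta/G)$, and $n(1)=0$.

- **LC and LT.** With $a=1/(1+2\nu)$ and $a=0$ respectively,
$$\frac1G=\frac{(1+\zeta)(a+\zeta)}{\beta^2(1-a)\zeta^2},\qquad \operatorname{Re}n(e^{i\theta})=\frac{1-\cos\theta}{\beta^2}.$$

- **EC.** Here
$$\frac1G=\frac{(1+\zeta)^2}{2\nu\beta^2\zeta^2},\qquad \operatorname{Re}n(e^{i\theta})=0.$$

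- **ET.** The EC expression for $1/G$ is multiplied by $1-e^{-2\nu\zeta/(1+\zeta)}$. This factor is bounded and non-zero, since $\operatorname{Re}[2\zeta/(1+\zeta)]>1$ for $|\zeta|>1$. On the circle, $2\zeta/(1+\zeta)=1+i\tan(\theta/2)$, which gives
$$\operatorname{Re}n(e^{i\theta})=\frac{4e^{-\nu}}{\nu\beta^2}\int_0^{|\tan(\theta/2)|}\frac{\sin\nu\tau}{(1+\tau^2)^2}\,d\tau.$$
The integral is non-negative because the weight multiplying the sine is positive and decreasing.

In all four cases $n_*=0$.
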